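\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=15cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of the geometric Zabrodin-Wiegmann conjecture]{A short proof of the geometric Zabrodin-Wiegmann conjecture for integer quantum Hall states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The aim of this article is to give a short proof of the theorem of Shen and Yu on the partition function of an integer quantum Hall state on a compact Riemann surface. We obtain the full asymptotic expansion, with all the coefficients they evaluated, for any twisting bundle and any metric of positive curvature.

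The original proof rests on the embedding formula of Bismut-Lebeau and on the torsion asymptotics of Bismut-Vasserot and Finski. We use none of these results. The first is replaced by two symmetries, namely an exchange of two vector bundles and Serre duality. The others are replaced by a heat parametrix and the spectrum of the round sphere.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is concerned with integer quantum Hall states in a strong magnetic field.

Shen and Yu \cite{SY} expanded the partition function of such a state on a compact Riemann surface, and found the holomorphic torsion in the constant term. Their proof specialises deep theorems which hold in every dimension. We show that on a Riemann surface these theorems can be replaced by short direct arguments.

\subsection{Physical background}
The wave function of $N$ electrons filling the lowest Landau level is a Slater determinant. Its squared norm is also the partition function of a two-dimensional Coulomb gas at a special temperature. For a gas in the plane, Zabrodin and Wiegmann \cite{ZW} predicted that the constant term of the free energy, as $N\to+\infty$, contains the regularised determinant of a Laplacian. The geometric version of their conjecture is the same prediction on a closed surface.

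\subsection{Mathematical background}
Let $X$ be a compact connected Riemann surface with Euler characteristic $\chi(X)$ and K\"ahler form $\omega$. Let $D\subset X$ be a non-empty finite set, let $L=\cO_X(D)$, and let $s_D$ be a holomorphic section of $L$ with divisor $D$. Let $E$ be a holomorphic vector bundle of rank $r$, and let $h^L,h^E$ be Hermitian metrics on $L,E$.

Write $\lambda(F)$ for the determinant of the cohomology of a holomorphic vector bundle $F$. For large $p$, a non-zero element $s_p\in\lambda(L^p\otimes E)$ is the exterior product of a basis of $H^0(X,L^p\otimes E)$. The squared norm of the normalised Slater determinant of this basis is its Gram determinant. So the partition function is
\begin{equation}\label{eq:Z}
Z_p=|s_p|^2_{L^2}.
\end{equation}

\subsection{Main results}
We give a new proof of the following theorem \cite[Theorem 0.1]{SY}.

\begin{thm}\label{thm:intro}
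Non-zero elements $s_0\in\lambda(E)$, $s^L_D\in\bigotimes_{z\in D}L_z$ and $s^E_D\in\bigotimes_{z\in D}\det E_z$ determine, together with $s_D$, canonical non-zero elements $s_p\in\lambda(L^p\otimes E)$, $p\in\bN$. If $c_1(L,h^L)=\omega$, then as $p\to+\infty$,
\begin{equation}
\log Z_p=a_2p^2+b_1p\log p+a_1p+b_0\log p+a_0+\cO(1/p),
\end{equation}
where $a_2,b_1,a_1,b_0$ are given in \eqref{eq:coef}, and
\begin{equation}\label{eq:a0}
a_0=\log|s_0|^2_{L^2}+2\tau(E)-\Big(\zeta'(-1)+\frac{\log(2\pi)}{12}+\frac7{24}\Big)r\chi(X)-\frac12\deg E.
\end{equation}
Here $\tau(E)$ is the holomorphic torsion of $E$, and $\zeta$ is the Riemann zeta function.
\end{thm}

In Theorem \ref{thm:main}, we prove the general form \cite[Theorem 3.3]{SY} of this result, where the expansion holds to all orders and $h^L$ is any metric of positive curvature.

\subsection{Proof of Theorem \ref{thm:intro}}
We keep from \cite{SY} the construction of $s_p$, and the decomposition of $\log Z_p$ into a Quillen norm and a torsion. Two problems remain.

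The first is to compute the Quillen norm of the isomorphism $\sigma_E$ relating $\lambda(E)$ to $\lambda(L\otimes E)$. Let $\Phi(E)$ be the difference between $\log\|\sigma_E\|^2$ and its expected value. It does not depend on $h^L,h^E$. Given $E_1,E_2$ of the same rank, we construct a bundle which is at once an extension of $L\otimes E_2$ by $E_1$ and of $L\otimes E_1$ by $E_2$, with the same second fundamental form. This gives $\Phi(E_1)=\Phi(E_2)$. Now Serre duality preserves the rank and changes the sign of $\Phi$. Hence $\Phi=0$.

The second is to expand the torsion of $L^p\otimes E$. In the heat equation at time $t$, we treat $v=tp$ as an independent variable. Transport equations and the maximum principle then give a single estimate of the heat trace, valid for all $t>0$. Its Mellin transform is the required expansion. The constant term is read off from the sphere.

The only facts about Quillen metrics which we quote are their continuity in the Dolbeault operator and their first variation in the metric of the bundle (Theorem \ref{thm:Q}).

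\subsection{Comparison with related works}
In \cite{SY}, the first problem is solved by the Bismut-Lebeau formula \cite{BL} and the evaluation of a singular Bott-Chern current, and the second by quoting \cite{BV,Fi}. Bourgoin \cite{Bo} proves a related result for the Coulomb gas using the bosonization formula, and also quotes \cite{BV,Fi}. The papers \cite{KMMW,Eu} describe how $\log Z_p$ varies with the metrics.

For line bundles with admissible metrics, the formula for $\|\sigma_E\|$ is the insertion theorem, due to Deligne \cite{De} and, up to a constant, to Alvarez-Gaum\'e, Bost, Moore, Nelson and Vafa \cite{ABMNV}. Wentworth \cite{We} derived it from a gluing formula for determinants. Our argument needs no boundary value problem and no variation of $X$, and there is no universal constant to compute.

Our statements are thus known, and the contribution lies in the proofs. This applies also to the absence of terms $p^{-i}\log p$ with $i\geq1$, which K\"ohler \cite{Ko} established for the torsion in any dimension.

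Several of our devices are borrowed. Serre duality is an ingredient of \cite{De}, and its compatibility with the torsion is in \cite{GS}. Rescaling an extension is a standard way of computing Bott-Chern forms, see \cite{Do}. Our double extension is a metric version of the usual comparison of two resolutions of a sheaf. The parametrix is that of Minakshisundaram-Pleijel \cite{MP}, with the Mehler kernel in place of the Gaussian; expansions around the Mehler kernel are obtained by other means in \cite{DLM,AF,Fi}. Finding universal heat coefficients from examples is classical \cite{Gi}, and the sphere serves as a check in \cite{Fi}.

\subsection{Organisation of the paper}
Section \ref{S:prel} collects what we need on Quillen metrics. In Section \ref{S:ZW}, we state the general theorem and reduce it to the two problems above. These are solved in Sections \ref{S:norm} and \ref{S:tors}, which are independent of each other.

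Throughout, $\bN$ contains $0$, and $\bR_+=[0,+\infty)$.

\section{Preliminary}\label{S:prel}

In this section we fix our conventions. Section \ref{s:det} deals with determinant lines, Section \ref{s:Q} with the Quillen metric, and Section \ref{s:ext} with its behaviour in an extension of vector bundles.

\subsection{Determinant lines}\label{s:det}
For a coherent sheaf $\cF$ on $X$, set
\[
\lambda(\cF)=\det H^0(X,\cF)\otimes\big(\det H^1(X,\cF)\big)^{-1},
\]
viewed as a graded line \cite{KM}. If $\cF_1\subset\cF_2$, the long exact sequence in cohomology gives a canonical isomorphism
\begin{equation}\label{eq:can}
\lambda(\cF_1)\otimes\lambda(\cF_2/\cF_1)\longrightarrow\lambda(\cF_2).
\end{equation}
These isomorphisms are transitive: if $\cF_1\subset\cF_2\subset\cF_3$, the two resulting maps from $\lambda(\cF_1)\otimes\lambda(\cF_2/\cF_1)\otimes\lambda(\cF_3/\cF_2)$ to $\lambda(\cF_3)$ agree. Signs are irrelevant in our proofs, which only concern norms.

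\subsection{Holomorphic torsion and Quillen metric}\label{s:Q}
We give $X$ the conformal metric with area form $\omega$. On the canonical bundle $K$, we then have $|dz|^2\omega=i\,dz\wedge d\overline z$. As in \cite{SY}, $L^2$-norms are taken with respect to $\omega/2\pi$.

Let $F$ be a Hermitian holomorphic vector bundle with Chern curvature $R^F$. From now on, $c_1(F)$ denotes the form $\frac{i}{2\pi}\Tr R^F$. Let $\Box^F=\db\,\db^*+\db^*\db$, and let $\zeta^F$ be the zeta function of its non-zero spectrum on $\Omega^{0,1}(X,F)$, or equivalently on $\Omega^{0,0}(X,F)$. The holomorphic torsion and the Quillen metric on $\lambda(F)$ are
\begin{equation}\label{eq:defQ}
\tau(F)=\tfrac12(\zeta^F)'(0),\qquad \|\cdot\|=e^{\tau(F)}|\cdot|_{L^2}.
\end{equation}
Norms of isomorphisms between determinant lines always refer to Quillen metrics for bundles on $X$, and to the fibre metrics for bundles on $D$.

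Put $F^\vee=K\otimes F^*$. The pairing $\frac1{2i\pi}\int_X\alpha\wedge\alpha'$ between $\Omega^{0,q}(X,F)$ and $\Omega^{0,1-q}(X,F^\vee)$ is represented by the Hodge star, which is an antilinear isometry commuting with the Laplacians. Therefore
\begin{equation}\label{eq:serre}
\tau(F^\vee)=\tau(F),\qquad H^{1-q}(X,F^\vee)=H^q(X,F)^*\ \text{ isometrically}.
\end{equation}

We quote two basic properties. For (a), see \cite{Qu} or \cite[Section 9.7]{BGV}. Part (b) is the infinitesimal anomaly formula \cite[Theorem 1.23]{BGS3} for a fixed $\omega$.

\begin{thm}\label{thm:Q}
{\rm(a)} Let $F_a$, $a\in\bC$, be the holomorphic bundles defined by an affine family $\db_a$ of Dolbeault operators on a fixed smooth Hermitian bundle. Let $W$ be a finite dimensional space of $(0,1)$-forms mapping onto every $H^1(X,F_a)$. Then the spaces $\db_a^{-1}(W)$ form a vector bundle on $\bC$, and the Quillen metric on $\lambda(F_a)=\det\db_a^{-1}(W)\otimes(\det W)^{-1}$ is continuous in $a$.

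{\rm(b)} Under a variation $\dot h$ of the metric $h$ of $F$, the variation of $\log\|\cdot\|^2$ on $\lambda(F)$ is
\begin{equation}\label{eq:anom}
\int_X\Tr\Big[h^{-1}\dot h\,\Big(\frac{i}{2\pi}R^F+\frac12c_1(TX)\Big)\Big].
\end{equation}
\end{thm}

\subsection{Extensions}\label{s:ext}
Let $0\to F'\to F\to F''\to0$ be an exact sequence of holomorphic vector bundles, where $F',F''$ carry the metrics induced by a metric on $F$. In the smooth orthogonal splitting $F=F'\oplus F''$, we have
\[
\db^F=\begin{pmatrix}\db^{F'}&\beta\\0&\db^{F''}\end{pmatrix},\qquad\beta\in\Omega^{0,1}\big(X,\mathrm{Hom}(F'',F')\big).
\]
We call $\beta$ the second fundamental form. The next result is a special case of \cite[Theorem 0.3]{BGS1}, and we include its proof.

\begin{prop}\label{prop:ext}
The canonical isomorphism $\alpha:\lambda(F')\otimes\lambda(F'')\to\lambda(F)$ satisfies $\log\|\alpha\|^2=|\beta|^2_{L^2}$.
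\end{prop}

\begin{proof}
Replacing $\beta$ by $a\beta$ gives an extension $F_a$ and an isomorphism $\alpha_a$. Put $n(a)=\log\|\alpha_a\|^2$, so that $n(0)=0$.

Let $W',W''$ be the spaces of harmonic $(0,1)$-forms of $F',F''$, and let $W=W'\oplus W''$. The finite complex $\db_a^{-1}(W)\to W$ is an extension of $H^0(X,F'')\to W''$ by $H^0(X,F')\to W'$. This extension depends continuously on $a$ and induces $\alpha_a$. By Theorem \ref{thm:Q}(a), $n$ is continuous.

For $a>0$, the map $\mathrm{diag}(a,1)$ is a holomorphic isometry from $(F,a^2h^{F'}\oplus h^{F''})$ to $F_a$. So $n(a)$ is also the value of $\log\|\alpha\|^2$ when $h^{F'}$ is multiplied by $a^2$, both in $F'$ and in $F$. The upper left block of $R^{F_a}$ is $R^{F'}-a^2\beta\wedge\beta^*$. Applying \eqref{eq:anom} to $F$ and $F'$, and subtracting, we get
\[
n'(a)=\frac2a\int_X\frac{i}{2\pi}\Tr\big[-a^2\beta\wedge\beta^*\big]=2a|\beta|^2_{L^2}.
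\]
It remains to integrate from $0$ to $1$.
\end{proof}

\section{The geometric Zabrodin-Wiegmann conjecture}\label{S:ZW}

The goal of this section is to state the general form of Theorem \ref{thm:intro}, and to derive it from two results proved later. We recall the definition of $s_p$ in Section \ref{s:sp}, give the statement in Section \ref{s:state}, and carry out the reduction in Section \ref{s:red}.

\subsection{The canonical element $s_p$}\label{s:sp}
We follow \cite[Section 2.3]{SY}. For a bundle $F$, write $F_{|D}=\bigoplus_{z\in D}F_z$. By \eqref{eq:can}, the exact sequence of sheaves
\begin{equation}\label{eq:seq}
0\longrightarrow E\overset{s_D}{\longrightarrow}L\otimes E\longrightarrow(L\otimes E)_{|D}\longrightarrow0
\end{equation}
gives an isomorphism
\[
\sigma_E:\lambda(E)\otimes\det(L\otimes E)_{|D}\longrightarrow\lambda(L\otimes E).
\]
Regarding $\bigotimes_{z\in D}L_z$ as an even line, we have $\det(L^p\otimes E)_{|D}=(\bigotimes_{z\in D}L_z)^{pr}\otimes\det E_{|D}$.

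\begin{defin}
Let $s_0,s^L_D,s^E_D$ be as in Theorem \ref{thm:intro}. For $p\geq1$, set
\begin{equation}\label{eq:sp}
s_p=\sigma_{L^{p-1}\otimes E}\big(s_{p-1}\otimes(s^L_D)^{pr}\otimes s^E_D\big)\in\lambda(L^p\otimes E).
\end{equation}
\end{defin}

These elements are non-zero and involve no metric. We define $Z_p$ by \eqref{eq:Z}.

\subsection{Statement of the main result}\label{s:state}
For $z\in D$, let $\partial s_D(z)\in K_z\otimes L_z$ be the derivative of $s_D$ at its simple zero $z$. When $h^L$ has positive curvature, define a real function $\phi$ by
\[
c_1(L)=e^{\phi}\omega.
\]
The prequantization condition is $\phi=0$.

\begin{thm}\label{thm:main}
Assume that $h^L$ has positive curvature. There are constants $b_1,b_0$ and $(a_i)_{i\leq2}$ such that for every $N\geq1$, as $p\to+\infty$,
\begin{equation}\label{eq:main}
\log Z_p=a_2p^2+(b_1p+b_0)\log p+\sum_{k=0}^Na_{1-k}\,p^{1-k}+\cO(p^{-N}).
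\end{equation}
We have
\begin{equation}\label{eq:coef}
\begin{aligned}
a_2&=\frac r2\Big(\log|s^L_D|^2+\int_Xc_1(L)\log|s_D|^2\Big),\\
a_1&=\log|s^E_D|^2+\frac r2\Big(\log|s^L_D|^2-\sum_{z\in D}\log|\partial s_D(z)|^2-\int_X\phi\,c_1(L)\Big)\\
&\qquad+\int_X\Big(c_1(E)+\frac r2c_1(TX)\Big)\log|s_D|^2,\\
b_1&=-\frac r2\deg L,\qquad b_0=-\frac r3\chi(X)-\frac12\deg E.
\end{aligned}
\end{equation}
The numbers $a_0-\log|s_0|^2_{L^2}-2\tau(E)$ and $a_i$, $i<0$, are integrals of local densities. If $\phi=0$, then $a_0$ is given by \eqref{eq:a0}.
\end{thm}

\subsection{Proof of the main result}\label{s:red}
Put
\begin{equation}\label{eq:Theta}
\Theta_E=c_1(E)+\frac r2\big(c_1(TX)+c_1(L)\big).
\end{equation}
The next two theorems are proved in Sections \ref{S:norm} and \ref{S:tors} respectively.

\begin{thm}\label{thm:norm}
For arbitrary metrics $\omega,h^L,h^E$,
\begin{equation}\label{eq:norm}
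\log\|\sigma_E\|^2=\int_X\Theta_E\log|s_D|^2-\frac r2\sum_{z\in D}\log|\partial s_D(z)|^2.
\end{equation}
\end{thm}

\begin{thm}\label{thm:tors}
Assume that $h^L$ has positive curvature, and let $b_1,b_0$ be as in \eqref{eq:coef}. There are integrals of local densities $(d_k)_{k\in\bN}$ such that for every $N\geq1$,
\begin{equation}\label{eq:tors}
2\tau(L^p\otimes E)=-(b_1p+b_0)\log p+\sum_{k=0}^Nd_k\,p^{1-k}+\cO(p^{-N}).
\end{equation}
We have $d_0=\frac r2\int_X\phi\,c_1(L)$. If $\phi=0$, then
\begin{equation}\label{eq:d1}
d_1=\Big(\zeta'(-1)+\frac{\log(2\pi)}{12}+\frac7{24}\Big)r\chi(X)+\frac12\deg E.
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:intro} and \ref{thm:main}]
By \eqref{eq:sp},
\[
\log\|s_p\|^2=\log\|s_0\|^2+\sum_{j=1}^p\Big(\log\|\sigma_{L^{j-1}\otimes E}\|^2+jr\log|s^L_D|^2+\log|s^E_D|^2\Big).
\]
Since $\Theta_{L^{j-1}\otimes E}=c_1(E)+\frac r2c_1(TX)+r(j-\frac12)c_1(L)$, Theorem \ref{thm:norm} gives
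\[
\log\|s_p\|^2=\log|s_0|^2_{L^2}+2\tau(E)+a_2p^2+(a_1+d_0)p.
\]
By \eqref{eq:defQ}, $\log Z_p=\log\|s_p\|^2-2\tau(L^p\otimes E)$. We conclude by Theorem \ref{thm:tors}.
\end{proof}

\section{Evaluation of the Quillen norm of $\sigma_E$}\label{S:norm}

This section contains the proof of Theorem \ref{thm:norm}. We fix $\omega$, and denote by $\Phi(E)$ the left hand side of \eqref{eq:norm} minus its right hand side.

In Section \ref{s:metric}, we check that $\Phi(E)$ is independent of $h^L,h^E$. In Section \ref{s:exch}, we show that it depends only on the rank of $E$. In Section \ref{s:dual}, Serre duality forces it to vanish.

\subsection{Variation of the metrics}\label{s:metric}

\begin{prop}\label{prop:metric}
The number $\Phi(E)$ does not depend on $h^E$ or $h^L$.
\end{prop}

\begin{proof}
For a smooth real function $u$, the Poincar\'e-Lelong formula gives
\[
\ell(u):=-\frac{i}{2\pi}\int_X\log|s_D|^2\,\partial\db u=\int_Xu\,c_1(L)-\sum_{z\in D}u(z).
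\]

Vary $h^E$, and put $u=\Tr[(h^E)^{-1}\dot h^E]$. By \eqref{eq:anom} for $L\otimes E$ and $E$, the variation of $\log\|\sigma_E\|^2$ is $\int_Xu\,c_1(L)-\sum_Du=\ell(u)$, where the sum comes from $\det(L\otimes E)_{|D}$. As $\Theta_E$ varies by $-\frac i{2\pi}\partial\db u$, the right hand side of \eqref{eq:norm} also varies by $\ell(u)$.

Now vary $h^L$, with $\dot h^L=uh^L$. By \eqref{eq:anom}, the variation of $\log\|\sigma_E\|^2$ is
\[
\int_Xu\Big(\Theta_E+\frac r2c_1(L)\Big)-r\sum_{D}u=\int_Xu\,\Theta_E+\frac r2\ell(u)-\frac r2\sum_{D}u.
\]
The last three terms are the contributions of $\log|s_D|^2$, $\Theta_E$ and $\log|\partial s_D|^2$ to the variation of the right hand side of \eqref{eq:norm}.
\end{proof}

\subsection{Exchanging two vector bundles}\label{s:exch}

\begin{prop}\label{prop:exch}
If $E_1$ and $E_2$ have the same rank $r$, then $\Phi(E_1)=\Phi(E_2)$.
\end{prop}

\begin{proof}
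By Proposition \ref{prop:metric}, we are free to choose the metrics. Let $U$ be a union of small disjoint coordinate discs centred at the points of $D$. Trivialise $E_1$ and $E_2$ holomorphically near $\overline U$, and choose metrics for which both are the trivial Hermitian bundle $\bC^r$ on $U$. Let $\rho:X\to[0,1]$ be smooth with compact support in $U$, with $\rho<1$ outside $D$ and $\rho=\sqrt{1-|z|^2}$ near the centre of each disc. Define a smooth metric on $L$ by
\[
|s_D|^2=1-\rho^2.
\]
Then $c_1(E_j)=0$ on $U$ and $\log|s_D|^2=0$ outside $U$. So the right hand side of \eqref{eq:norm} is the same for $E_1$ and $E_2$, and we must show that $\|\sigma_{E_1}\|=\|\sigma_{E_2}\|$.

Let $G$ be the sheaf of pairs $(e_1,e_2)$ of sections of $E_1,E_2$ which are holomorphic outside $D$, have at most simple poles on $D$, and have equal polar parts. It is a vector bundle, trivialised near each point of $D$ by $(e_1-e_2,ze_2)$. We have two exact sequences
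\begin{equation}\label{eq:two}
0\to E_1\to G\to L\otimes E_2\to0,\qquad0\to E_2\to G\to L\otimes E_1\to0,
\end{equation}
whose surjections send $(e_1,e_2)$ to $s_De_2$ and $s_De_1$. Let $\alpha_1,\alpha_2$ be the corresponding isomorphisms onto $\lambda(G)$.

Near $D$, we have $e_1-\rho e_2=(e_1-e_2)+\frac{\overline z}{1+\rho}\,ze_2$. Therefore
\begin{equation}\label{eq:split}
(e_1,e_2)\longmapsto(e_1-\rho e_2,\ s_De_2)
\end{equation}
is an isomorphism of smooth bundles from $G$ to $E_1\oplus(L\otimes E_2)$ over all of $X$. We give $G$ the metric for which it is an isometry. Outside $D$, this metric is
\[
|e_1-\rho e_2|^2+(1-\rho^2)|e_2|^2=|e_1|^2+|e_2|^2-2\rho\,\mathrm{Re}\langle e_1,e_2\rangle,
\]
which is symmetric in the two indices. Hence \eqref{eq:split} is the orthogonal splitting of the first sequence in \eqref{eq:two}, and the same formula with the indices exchanged is the orthogonal splitting of the second.

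Applying $\db$ to \eqref{eq:split}, we find that both sequences have the second fundamental form $(\db\rho/s_D)\,\mathrm{Id}_{\bC^r}$, supported in $U$. By Proposition \ref{prop:ext},
\begin{equation}\label{eq:aa}
\|\alpha_1\|=\|\alpha_2\|.
\end{equation}

Let $T=G/(E_1\oplus E_2)$. The surjections in \eqref{eq:two} identify $T$ with $(L\otimes E_2)_{|D}$ and with $(L\otimes E_1)_{|D}$. Since $s_De_1=s_De_2$ on $D$, they induce the same metric on $T$. Apply transitivity to $E_j\subset E_1\oplus E_2\subset G$ for $j=1,2$. It shows that $\alpha_1\circ(1\otimes\sigma_{E_2})$ and $\alpha_2\circ(1\otimes\sigma_{E_1})$ are both equal, up to sign and the order of the factors, to the canonical isomorphism
\[
\lambda(E_1)\otimes\lambda(E_2)\otimes\lambda(T)\longrightarrow\lambda(G).
\]
Thus $\|\alpha_1\|\,\|\sigma_{E_2}\|=\|\alpha_2\|\,\|\sigma_{E_1}\|$, and \eqref{eq:aa} finishes the proof.
\end{proof}

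\subsection{Serre duality and the proof of Theorem \ref{thm:norm}}\label{s:dual}
Put $E^\dagger=(L\otimes E)^\vee$, with the induced metric. Then $L\otimes E^\dagger=E^\vee$.

\begin{prop}\label{prop:dual}
We have $\Phi(E)+\Phi(E^\dagger)=0$.
\end{prop}

\begin{proof}
Let $T=(L\otimes E)_{|D}$ and $T^\dagger=(K\otimes E^*)_{|D}$. The long exact sequences of \eqref{eq:seq} for $E$ and $E^\dagger$ are
\begin{gather*}
0\to H^0(E)\to H^0(L\otimes E)\to T\to H^1(E)\to H^1(L\otimes E)\to0,\\
0\to H^0(E^\dagger)\to H^0(E^\vee)\to T^\dagger\to H^1(E^\dagger)\to H^1(E^\vee)\to0.
\end{gather*}
We pair the cohomology groups by \eqref{eq:serre}, and we pair $T$ with $T^\dagger$ by
\begin{equation}\label{eq:res}
(e,e')\longmapsto\sum_{z\in D}\frac{\langle e(z),e'(z)\rangle}{\partial s_D(z)}.
\end{equation}

We claim that the two sequences are transposes of each other, up to signs. This is clear for the multiplications by $s_D$. The connecting map sends $e\in T$ to the class of $\db\tilde e/s_D$, where $\tilde e$ is a smooth extension of $e$ which is holomorphic near $D$. If $e'\in H^0(E^\vee)$, Stokes' formula gives
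\[
\frac1{2i\pi}\int_X\frac{\db\tilde e}{s_D}\wedge e'=\pm\sum_{z\in D}\mathrm{Res}_z\frac{\langle\tilde e,e'\rangle}{s_D},
\]
which is \eqref{eq:res} up to sign. So the connecting map of the first sequence is the transpose of the restriction map of the second. Exchanging $E$ and $E^\dagger$ completes the proof of the claim.

By the claim and \eqref{eq:serre}, we would have $\|\sigma_E\|\,\|\sigma_{E^\dagger}\|=1$ if $T^\dagger$ carried the norm dual to that of $T$. On the $r$-dimensional summand at $z$, the actual norm is $|\partial s_D(z)|$ times the dual norm. Hence
\[
\log\|\sigma_E\|^2+\log\|\sigma_{E^\dagger}\|^2=-r\sum_{z\in D}\log|\partial s_D(z)|^2.
\]
By \eqref{eq:Theta}, $\Theta_{E^\dagger}=-\Theta_E$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
The bundles $E$ and $E^\dagger$ have the same rank. By Propositions \ref{prop:exch} and \ref{prop:dual}, $\Phi(E)=\Phi(E^\dagger)=-\Phi(E)$.
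\end{proof}

\section{Asymptotics of the holomorphic torsion}\label{S:tors}

This section contains the proof of Theorem \ref{thm:tors}. In Section \ref{s:heat}, we expand the heat trace uniformly in time. In Section \ref{s:sphere}, we find its second coefficient from the sphere. In Section \ref{s:mellin}, we take the Mellin transform.

Let $\Box_p$ be the Kodaira Laplacian on $\Omega^{0,1}(X,L^p\otimes E)$. Write $iR^L=B\omega$, so that $B=2\pi e^\phi$, and write $iR^{\overline K\otimes E}=V\omega$. Here $\overline K\simeq TX$ as a Hermitian bundle with connection. The Bochner-Kodaira formula reads
\begin{equation}\label{eq:BK}
\Box_p=\tfrac12\big(\nabla^*\nabla+pB+V\big).
\end{equation}
Fix $c>0$ with $B\geq4c$. We only consider $p$ so large that $pB+V\geq2cp$. Then $\Box_p\geq cp$. Moreover, the maximum principle applied to $|e^{-t\Box_p}u|^2$ gives
\begin{equation}\label{eq:max}
\sup_X|e^{-t\Box_p}u|\leq e^{-ctp}\sup_X|u|.
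\end{equation}

\subsection{A uniform expansion of the heat trace}\label{s:heat}

\begin{lem}\label{lem:ode}
Let $\mu:\bR_+\to\bR$ be smooth and bounded below, with $\mu(0)>0$. Let $g$ be smooth on $\bR_+$, of polynomial growth. Then the equation $vq'+\mu q=g$ has a unique smooth solution on $\bR_+$, and this solution has polynomial growth.
\end{lem}

\begin{proof}
The function $M(v)=\int_0^v(\mu(u)-\mu(0))\frac{du}u$ is smooth, and
\[
q(v)=\int_0^1u^{\mu(0)-1}e^{M(uv)-M(v)}g(uv)\,du
\]
is a smooth solution. The non-zero solutions of the homogeneous equation are unbounded at $0$. If $\mu\geq-C$, then $v|q|'\leq C|q|+|g|$ almost everywhere, and Gronwall's lemma on $[1,+\infty)$ gives the growth.
\end{proof}

\begin{thm}\label{thm:heat}
There are smooth functions $(A_k)_{k\in\bN}$ on $\bR_+$, which are integrals of local densities and satisfy $A_k(v)=\cO(e^{-cv})$, such that for every $N\geq1$, uniformly in $t>0$ and $p$,
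\begin{equation}\label{eq:heat}
\Tr e^{-t\Box_p}=\sum_{k=0}^Nt^{k-1}A_k(tp)+\cO\big(t^Ne^{-ctp}\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:A0}
A_0(v)=r\int_X\frac{v}{e^{Bv}-1}\,c_1(L).
\end{equation}
\end{thm}

\begin{proof}
It suffices to treat $t\leq1$. Indeed, the case $t=1$ gives $\Tr e^{-\Box_p}=\cO(e^{-cp})$. Since $\Box_p\geq cp$, every term in \eqref{eq:heat} is then $\cO(t^Ne^{-ctp})$ for $t\geq1$.

\emph{Rescaling.} Fix $x\in X$. By compactness, the estimates below are uniform in $x$. Take oriented normal coordinates $y\in\bC$, $|y|\leq\delta$, at $x$, and trivialise $L$ and $\overline K\otimes E$ by parallel transport along rays. Then $\nabla=d+p\Gamma+\Gamma'$, where
\begin{equation}\label{eq:gauge}
\Gamma_y=\int_0^1uR^L_{uy}(y,\cdot)\,du,\qquad\Gamma'_y=\int_0^1uR^{\overline K\otimes E}_{uy}(y,\cdot)\,du.
\end{equation}
Put $\varepsilon=\sqrt t$, $v=tp$ and $y=\varepsilon w$. In real coordinates,
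\[
\varepsilon\nabla_{\partial/\partial y_k}=\partial_{w_k}+v\varepsilon^{-1}\Gamma_k(\varepsilon w)+\varepsilon\Gamma'_k(\varepsilon w).
\]
Note that $\Gamma$ vanishes at $0$. So by \eqref{eq:BK}, $t\Box_p$ becomes a differential operator $P$ in $w$, whose coefficients are sums of products of a polynomial in $(\varepsilon,v,w)$ and a smooth function of $\varepsilon w$. It is invariant under $(\varepsilon,w)\mapsto(-\varepsilon,-w)$.

Let $\sum_j\varepsilon^jP_j$ be the Taylor series of $P$. The coefficients of $P_j$ are polynomials in $(v,w)$. For $\varepsilon\leq1$ and $|\varepsilon w|\leq\delta$, those of $P-\sum_{j\leq J}\varepsilon^jP_j$ are bounded by $\varepsilon^{J+1}$ times a polynomial in $(v,|w|)$. With $\eta=B(x)v/2$, $\theta=\arg w$ and $\Delta=\partial_{w_1}^2+\partial_{w_2}^2$, we have
\[
P_0=-\tfrac12\Delta+i\eta\,\partial_\theta+\tfrac12\eta^2|w|^2+\eta.
\]
Finally, let $\mathcal R=w_1\partial_{w_1}+w_2\partial_{w_2}$. For any function $F(\varepsilon,v,w)$,
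\begin{equation}\label{eq:resc}
(\partial_t+\Box_p)(t^{-1}F)=t^{-2}\big(\tfrac12\varepsilon\partial_\varepsilon+v\partial_v-1-\tfrac12\mathcal R+P\big)F.
\end{equation}

\emph{Transport equations.} Put $\gamma=\eta\coth\eta\geq\max(1,\eta)$, and consider the Mehler kernel
\[
f(v,w)=\frac{\eta}{\pi(e^{2\eta}-1)}\,e^{-\gamma|w|^2/2}.
\]
It is smooth up to $v=0$, where it is the standard Gaussian density. Using $v\partial_v\gamma=\gamma-\gamma^2+\eta^2$, one checks that $(v\partial_v-1-\frac12\mathcal R+P_0)f=0$. Also,
\begin{equation}\label{eq:fbound}
f(v,w)\leq C(1+v)\,e^{-4cv-|w|^2/2}.
\end{equation}
Take $F=f\sum_j\varepsilon^jq_j(v,w)$ with $q_0=\mathrm{Id}$. Then \eqref{eq:resc} vanishes as a formal series in $\varepsilon$ if, for all $j\geq1$,
\begin{equation}\label{eq:transp}
\Big(v\partial_v+\frac j2+\Big(\gamma-\frac12\Big)\mathcal R+i\eta\,\partial_\theta-\frac12\Delta\Big)q_j=-\sum_{l=1}^jf^{-1}P_l(fq_{j-l}).
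\end{equation}

Let $\mathcal P$ be the space of polynomials in $(w,\overline w)$ whose coefficients are smooth functions $\bR_+\to\mathrm{End}(E_x)$ of polynomial growth. The operators $f^{-1}P_lf$ contain no derivative in $v$, and preserve $\mathcal P$. On the left of \eqref{eq:transp}, $\Delta$ lowers the degree, and the other terms act on the coefficient of $w^m\overline w^n$ as $v\partial_v+\mu$, where
\[
\mu=\tfrac j2+(m+n)\big(\gamma-\tfrac12\big)-(m-n)\eta.
\]
We have $\mu(0)=\frac12(j+m+n)>0$ and $\mu\geq-\frac12(m+n)$. By Lemma \ref{lem:ode} and descending induction on the degree, \eqref{eq:transp} has a unique solution $q_j\in\mathcal P$. It depends smoothly and locally on the data at $x$. By uniqueness, $q_j(v,-w)=(-1)^jq_j(v,w)$, so $q_j(v,0)=0$ for odd $j$.

\emph{The remainder.} Let $\psi$ be a cut-off function supported in $|y|<\delta$ and equal to $1$ for $|y|\leq\delta/2$. Set
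\[
H_t(y)=\psi(y)\,t^{-1}f(v,w)\sum_{j=0}^{2N+1}\varepsilon^jq_j(v,w).
\]
By \eqref{eq:resc} and \eqref{eq:transp}, $(\partial_t+\Box_p)H_t$ is bounded by $t^{-2}\varepsilon^{2N+2}f$ times a polynomial in $(v,|w|)$. This includes the terms with derivatives of $\psi$, because $\varepsilon^{-1}\leq2|w|/\delta$ on their support. By \eqref{eq:fbound},
\[
\sup_X|(\partial_t+\Box_p)H_t|\leq Ct^{N-1}e^{-ctp}.
\]
For fixed $p$, $H_t$ tends to the Dirac mass at $x$ as $t\to0$. Let $e^{-t\Box_p}(y,x)$ be the heat kernel with respect to $\omega$. Duhamel's formula and \eqref{eq:max} give
\[
H_t-e^{-t\Box_p}(\cdot,x)=\int_0^te^{-(t-u)\Box_p}(\partial_u+\Box_p)H_u\,du=\cO\big(t^Ne^{-ctp}\big).
\]
We evaluate at $y=0$, take the trace, and integrate in $x$. This yields \eqref{eq:heat} with
\begin{equation}\label{eq:Ak}
A_k(v)=\int_Xf(v,0)\Tr q_{2k}(v,0)\,\omega.
\end{equation}
The decay of $A_k$ follows from \eqref{eq:fbound}, and \eqref{eq:A0} from $q_0=\mathrm{Id}$.
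\end{proof}

\subsection{The coefficient $A_1$}\label{s:sphere}
Put $\chi(E)=\deg E+\frac r2\chi(X)$.

\begin{prop}\label{prop:A1}
If $\phi=0$, then for $v>0$,
\begin{equation}\label{eq:A1}
A_1(v)=\sum_{m\geq1}\Big(\chi(E)(1-2\pi mv)+r\chi(X)\,m(1-\pi mv)\Big)e^{-2\pi mv}.
\end{equation}
\end{prop}

\begin{proof}
Let $\kappa$ be the Gauss curvature. In normal coordinates, the metric is the Euclidean one, plus $\kappa(x)$ times a universal quadratic term, plus $\cO(|y|^3)$. Here $B=2\pi$. So by \eqref{eq:BK} and \eqref{eq:gauge}, $P_0$ is universal, $P_1=0$, and $P_2=\kappa(x)P'+V(x)P''$ with universal scalar operators $P',P''$. By \eqref{eq:transp}, $q_2(v,0)$ is a linear combination of $\kappa(x)$ and $V(x)$ whose coefficients are universal functions of $v$. Now
\[
\int_X\kappa\,\omega=2\pi\chi(X),\qquad\int_X\Tr V\,\omega=2\pi\big(\deg E+r\chi(X)\big).
\]
By \eqref{eq:Ak}, $A_1(v)$ is thus a universal linear combination of $\chi(E)$ and $r\chi(X)$. Hence it is enough to prove \eqref{eq:A1} for the round sphere of area $1$, with $L=\cO(1)$ and $E=\cO(d)$, $d\in\bN$, carrying invariant metrics. In this case $\chi(E)=d+1$ and $r\chi(X)=2$.

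Put $n=p+d$. The sections of $\overline K\otimes\cO(n)\simeq\cO(n+2)$ decompose into the representations of $\mathrm{SU}(2)$ of spin $j=\frac n2+m$, $m\geq1$, each occurring once, and $\nabla^*\nabla$ acts on them by $4\pi\big(j(j+1)-(\frac n2+1)^2\big)$. These are the monopole harmonics \cite{WY}. Since $pB+V=2\pi(n+2)$, the eigenvalues of $\Box_p$ are $2\pi m(m+n+1)$, with multiplicity $n+2m+1$. Therefore
\[
\Tr e^{-t\Box_p}=\sum_{m\geq1}\Big(\frac vt+d+1+2m\Big)e^{-2\pi mv}\,e^{-2\pi tm(m+d+1)},\qquad v=tp.
\]
Fix $v>0$, and let $t=v/p\to0$. By \eqref{eq:heat}, $A_1(v)$ is the coefficient of $t^0$ in this expression, namely
\[
\sum_{m\geq1}\big(d+1+2m-2\pi vm(m+d+1)\big)e^{-2\pi mv}.
\]
This agrees with \eqref{eq:A1}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tors}}\label{s:mellin}
For $\mathrm{Re}\,s>1$, set
\[
z_k(s)=\frac1{\Gamma(s)}\int_0^\infty v^{s+k-2}A_k(v)\,dv.
\]
Since $A_k$ is smooth at $0$, $z_k$ has a meromorphic extension which is holomorphic at $s=0$. If $k\geq2$, the integral converges at $s=0$, so $z_k(0)=0$.

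Let $R_p(t)$ be the remainder in \eqref{eq:heat}. As $\Box_p$ is invertible,
\[
\zeta^{L^p\otimes E}(s)=\sum_{k=0}^Np^{1-k-s}z_k(s)+\frac1{\Gamma(s)}\int_0^\infty t^{s-1}R_p(t)\,dt.
\]
The last term is holomorphic for $\mathrm{Re}\,s>-N$, and its derivative at $0$ is $\int_0^\infty R_p(t)\frac{dt}t=\cO(p^{-N})$. Hence
\[
2\tau(L^p\otimes E)=-\big(z_0(0)p+z_1(0)\big)\log p+\sum_{k=0}^Nz_k'(0)\,p^{1-k}+\cO(p^{-N}).
\]
We put $d_k=z_k'(0)$, which is the integral of a local density by \eqref{eq:Ak}.

Letting $t\to0$ in \eqref{eq:heat} with $p$ fixed, we see that $z_0(0)p+z_1(0)=A_0'(0)p+A_1(0)$ is the coefficient of $t^0$ in $\Tr e^{-t\Box_p}$. For the operator \eqref{eq:BK}, the classical formula for this coefficient \cite{Gi} gives
\[
\frac1{4\pi}\int_X\Tr\Big[\frac\kappa3-pB-V\Big]\omega=-\frac{r}2\,p\deg L-\frac r3\chi(X)-\frac12\deg E=b_1p+b_0.
\]
This proves \eqref{eq:tors}.

Recall that $\zeta(0)=-\frac12$, $\zeta'(0)=-\frac12\log(2\pi)$ and $\zeta(-1)=-\frac1{12}$. By \eqref{eq:A0},
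\[
z_0(s)=r\,\zeta(s)\int_X(2\pi e^\phi)^{-s}c_1(L),
\]
so $d_0=\frac r2\int_X\phi\,c_1(L)$. If $\phi=0$, then \eqref{eq:A1} gives
\[
z_1(s)=(2\pi)^{-s}\Big(\chi(E)(1-s)\zeta(s)+r\chi(X)\Big(1-\frac s2\Big)\zeta(s-1)\Big).
\]
Therefore
\[
d_1=\frac12\chi(E)+\Big(\zeta'(-1)+\frac{\log(2\pi)}{12}+\frac1{24}\Big)r\chi(X),
\]
which is \eqref{eq:d1}. \qed

\begin{thebibliography}{ABMNV}

\bibitem[ABMNV]{ABMNV} L.~Alvarez-Gaum\'e, J.-B.~Bost, G.~Moore, P.~Nelson and C.~Vafa, \emph{Bosonization on higher genus Riemann surfaces}, Comm. Math. Phys. \textbf{112} (1987), 503--552.

\bibitem[AF]{AF} I.~G.~Avramidi and G.~Fucci, \emph{Non-perturbative heat kernel asymptotics on homogeneous Abelian bundles}, arXiv:0810.4889.

\bibitem[BGV]{BGV} N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem[BGS1]{BGS1} J.-M.~Bismut, H.~Gillet and C.~Soul\'e, \emph{Analytic torsion and holomorphic determinant bundles I}, Comm. Math. Phys. \textbf{115} (1988), 49--78.

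\bibitem[BGS3]{BGS3} J.-M.~Bismut, H.~Gillet and C.~Soul\'e, \emph{Analytic torsion and holomorphic determinant bundles III}, Comm. Math. Phys. \textbf{115} (1988), 301--351.

\bibitem[BL]{BL} J.-M.~Bismut and G.~Lebeau, \emph{Complex immersions and Quillen metrics}, Publ. Math. IH\'ES \textbf{74} (1991).

\bibitem[BV]{BV} J.-M.~Bismut and \'E.~Vasserot, \emph{The asymptotics of the Ray-Singer analytic torsion associated with high powers of a positive line bundle}, Comm. Math. Phys. \textbf{125} (1989), 355--367.

\bibitem[Bo]{Bo} L.~Bourgoin, \emph{Free energy of the Coulomb gas in the determinantal case on Riemann surfaces}, arXiv:2508.20598.

\bibitem[DLM]{DLM} X.~Dai, K.~Liu and X.~Ma, \emph{On the asymptotic expansion of Bergman kernel}, J. Differential Geom. \textbf{72} (2006), 1--41.

\bibitem[De]{De} P.~Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. \textbf{67} (1987), 93--177.

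\bibitem[Do]{Do} S.~K.~Donaldson, \emph{Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. \textbf{50} (1985), 1--26.

\bibitem[Eu]{Eu} K.~Eum, \emph{Partition functions of determinantal point processes on polarized K\"ahler manifolds}, arXiv:2503.01524.

\bibitem[Fi]{Fi} S.~Finski, \emph{On the full asymptotics of analytic torsion}, J. Funct. Anal. \textbf{275} (2018), 3457--3503.

\bibitem[Gi]{Gi} P.~B.~Gilkey, \emph{Invariance theory, the heat equation, and the Atiyah-Singer index theorem}, 2nd ed., CRC Press, 1995.

\bibitem[GS]{GS} H.~Gillet and C.~Soul\'e, \emph{Analytic torsion and the arithmetic Todd genus}, Topology \textbf{30} (1991), 21--54.

\bibitem[KMMW]{KMMW} S.~Klevtsov, X.~Ma, G.~Marinescu and P.~Wiegmann, \emph{Quantum Hall effect and Quillen metric}, Comm. Math. Phys. \textbf{349} (2017), 819--855.

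\bibitem[KM]{KM} F.~Knudsen and D.~Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. \textbf{39} (1976), 19--55.

\bibitem[Ko]{Ko} K.~K\"ohler, \emph{Asymptotics of holomorphic torsion on orbifolds and an equivariant arithmetic Hilbert-Samuel theorem}, arXiv:2609.02192.

\bibitem[MP]{MP} S.~Minakshisundaram and \AA.~Pleijel, \emph{Some properties of the eigenfunctions of the Laplace-operator on Riemannian manifolds}, Canad. J. Math. \textbf{1} (1949), 242--256.

\bibitem[Qu]{Qu} D.~Quillen, \emph{Determinants of Cauchy-Riemann operators over a Riemann surface}, Funct. Anal. Appl. \textbf{19} (1985), 31--34.

\bibitem[SY]{SY} S.~Shen and J.~Yu, \emph{Geometric Zabrodin-Wiegmann conjecture for integer Quantum Hall states}, arXiv, January 2025.

\bibitem[We]{We} R.~A.~Wentworth, \emph{Gluing formulas for determinants of Dolbeault laplacians on Riemann surfaces}, Comm. Anal. Geom. \textbf{20} (2012), 455--499.

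\bibitem[WY]{WY} T.~T.~Wu and C.~N.~Yang, \emph{Dirac monopole without strings: monopole harmonics}, Nuclear Phys. B \textbf{107} (1976), 365--380.

\bibitem[ZW]{ZW} A.~Zabrodin and P.~Wiegmann, \emph{Large-$N$ expansion for the 2D Dyson gas}, J. Phys. A \textbf{39} (2006), 8933--8963.

\end{thebibliography}

\end{document}
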